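\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\cost}{cost}
\DeclareMathOperator{\sav}{sav}
\newcommand{\eps}{\epsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\result}[2]{\medskip\noindent\fbox{\parbox{0.97\textwidth}{\textbf{#1} (restated informally). \emph{#2}}}\medskip}

\title{Small-Support Strategies of Blotto Games:\\ Efficient Approximation Schemes and Their Limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

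\begin{document}
\maketitle

\begin{abstract}
In the \emph{Colonel Blotto} game, two players split their troops among weighted battlefields, and each battlefield goes to the larger force. Behnezhad, Blum, Derakhshan, Hajiaghayi, Papadimitriou and Seddighin gave polynomial time approximation schemes for a player who may randomize over only a constant number $c$ of pure strategies. The player wants either a large expected payoff or a payoff of at least $u$ with probability $p$. The degrees of their running times grow with $1/\eps$, their discrete algorithms need the numbers of troops in unary, and two of their four schemes exclude a range of budgets.

We determine which kinds of approximation scheme these problems admit. For every constant $c$, both objectives, and both the discrete and the continuous game, we give a scheme that runs in time $2^{\poly(1/\eps)}\poly(L)$, where $L$ is the binary length of the input. It makes no assumption on the budgets. We also prove strong NP-hardness for every $c\ge1$ in the discrete game and every $c\ge2$ in the continuous game. Hence there is no fully polynomial scheme unless $\mathrm{P}=\mathrm{NP}$, and under the exponential time hypothesis a factor $2^{(1/\eps)^{o(1)}}$ does not suffice. The one remaining case has a fully polynomial scheme.
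\end{abstract}

\section{Introduction}

Borel's \emph{Colonel Blotto} game \cite{borel} is a basic model of competition under a budget. Two players simultaneously spread their \emph{troops} over a set of \emph{battlefields}, and each collects the weights of the battlefields on which he has the stronger force. A player may want a large guaranteed expected payoff, which leads to \emph{maximin} strategies. In an election he cares instead about reaching a target, which leads to the \emph{$(u,p)$-maximin} strategies of Behnezhad et al.~\cite{elections}. These secure a payoff of at least $u$ with probability at least $p$.

When any mixed strategy is allowed, the expected payoff is well understood. The discrete game can be solved in time polynomial in the numbers of troops and battlefields \cite{duels,faster}, and Bichler and Ghosh \cite{bgcont} recently gave a fully polynomial additive approximation for the continuous game. These solutions may mix many allocations, each of which has to be prepared in advance. For this reason Behnezhad et al.~\cite{source} studied strategies whose support has constant size $c$. The restriction destroys convexity, but they obtained a polynomial time approximation scheme (PTAS) for each objective in each variant of the game. To our knowledge these remain the best algorithms for general $c$.

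Their schemes have three limitations. First, $1/\eps$ appears in the exponent of the input size. Second, the discrete schemes are polynomial in the budgets $n$ and $m$ of the two players, and so exponential in their encoding length. Third, the continuous $(u,p)$-maximin scheme assumes $n\ge(1+\eps)m/\lfloor(1-p)c+1\rfloor$, and the discrete maximin scheme assumes $n\ge(1+\eps)m/c$ \cite[Sections 5.2 and 7.2]{source}. As for lower bounds, Thakoor, Kannan and Prasanna \cite{thakoor} showed that finding the best pure strategy is NP-hard. Their reduction is from number partitioning, so it leaves room for a fully polynomial time approximation scheme (FPTAS).

We remove all three limitations with one algorithm. We then show that an FPTAS exists only for a single pure strategy in the continuous game, unless $\mathrm{P}=\mathrm{NP}$.

\section{Preliminaries}

We write $[k]=\{1,\dots,k\}$, and $z(T)=\sum_{i\in T}z_i$ for a vector $z$. Inequalities and roundings of vectors are coordinatewise, and a scalar added to a vector is added to every coordinate.

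\paragraph{The Colonel Blotto game.}
We use the model of \cite{source}. There are $k$ battlefields with positive integer weights $w_1,\dots,w_k$, and the players have integer budgets $n$ and $m$. A pure strategy of player~1 is a vector $x\ge0$ of \emph{bids} with $x([k])\le n$. A pure strategy of player~2 is a vector $y\ge0$ with $y([k])\le m$. Bids are integers in the \emph{discrete} game and reals in the \emph{continuous} game. Ties go to player~2, so player~1 receives $\mathsf u(x,y)=\sum_{i:x_i>y_i}w_i$. The input lists the $k$ weights, all numbers are in binary, and $L$ is its length.

\paragraph{The objectives.}
A \emph{$c$-strategy} is a tuple $X=(x^1,\dots,x^c)$ of pure strategies of player~1, together with probabilities $p_1,\dots,p_c$. It is \emph{$(u,p)$-maximin} if against every pure strategy of player~2 it receives at least $u$ with probability at least $p$. We assume $u>0$ and $0<p\le1$. We write $\opt$ for the largest expected payoff that a $c$-strategy can guarantee. Unless we say otherwise $c$ is fixed, and hidden constants and polynomials may depend on it. The constant in an exponent $O(4^c)$ is absolute.

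\paragraph{The cost of a response.}
The \emph{bid vector} of $X$ on battlefield $i$ is $x_i=(x_i^1,\dots,x_i^c)$. Let $v(X,y)=(\mathsf u(x^j,y))_{j\in[c]}$. For $r\in(\mathbb R\cup\{\infty\})^c$ define
\[
\cost_X(r)=\min\{y([k]) : y\ge0,\ v(X,y)\le r\},\qquad \min\emptyset=\infty .
\]
The next observation is the partial convexity found in \cite{source}.

\begin{observation}\label{obs:forms}
Fix a linear order of $[c]$ for each battlefield, and fix $r$. On the tuples whose bids are nondecreasing along these orders, $\cost_X(r)$ is the minimum of a fixed finite set of linear forms. Each form is a sum of at most one bid per battlefield.
\end{observation}
\begin{proof}
On each battlefield $i$, let player~2 choose an initial segment of the order and match its last bid, bidding $0$ if the segment is empty. \emph{Charge} him $w_i$ in every coordinate $j$ outside the segment. The true payoffs are at most the charged ones. Conversely, any $y$ defines the segments $\{j:x^j_i\le y_i\}$, which cost at most $y([k])$ and are charged exactly $v(X,y)$. So $\cost_X(r)$ is the least cost of a choice charged at most $r$. The set of these choices does not depend on $X$.
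\end{proof}

In particular, fractional bids do not help player~2 against an integral tuple.

\section{Our Results \& Techniques}

Our first result covers all four problems of \cite{source}. The budgets, the support size and the probability $p$ are respected exactly. Only the payoff is approximated.

\result{Theorems \ref{thm:threshold} and \ref{thm:expect}}{For every constant $c$ and all budgets, $(u,p)$-maximin and maximin $c$-strategies of the discrete and continuous games can be approximated within a factor $1-\eps$ in time $2^{\poly(1/\eps)}L^{O(4^c)}$.}

Under the budget assumptions of \cite{source}, the exponent of $L$ does not depend on $c$ either (Corollary~\ref{cor:gap}). We do not know whether this holds for all budgets.

\paragraph{Continuous Colonel Blotto.}
The continuous game is equivalent to a discrete game with exponentially larger budgets. Our discrete algorithm accepts binary budgets, so it solves both.

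\paragraph{Discrete Colonel Blotto.}
As in \cite{source}, we round the weights and separate heavy battlefields from light ones. On the light battlefields we bound the responses of player~2 by Lagrangian prices, one price vector for each level of payoff. Bichler and Ghosh \cite[Section 3.2]{bgdisc} use guessed prices in a similar way, inside a dynamic program for Nash equilibria with unary budgets. We cannot afford such a program, or even to try every order of magnitude for every price. We prove that the prices can be confined to three short, computable ranges. Once they are fixed, each light battlefield has a small menu of bid vectors, and a linear program chooses from the menus.

The heavy battlefields fall into few types, but the troops spent on a type are the product of two unknowns, a count and a bid. When $m$ is just below a multiple of $n$, rounding either one can destroy a solution. We use the fact that the products occur in only $2^c-1$ sums. An argument in the style of Gomory \cite{gomory} then places the bids in one of few affine spaces whose dimension does not depend on $\eps$. On each such space the program can be made linear.

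\paragraph{Further results.}
The exponential dependence on $1/\eps$ cannot be avoided.

\result{Theorem \ref{thm:hard} and Corollary \ref{cor:hard}}{Both objectives are strongly NP-hard for every $c\ge1$ in the discrete game and every $c\ge2$ in the continuous game. In these cases there is no FPTAS unless $\mathrm P=\mathrm{NP}$.}

The reductions use many identical battlefields, so that only the residues of the other weights matter, and they encode a graph in those residues. For $c=1$ in the continuous game, the linear program of \cite{elections} gives an FPTAS (Observation~\ref{obs:fptas}).

\subsection{Paper Outline}
Section~\ref{sec:prob} eliminates the probabilities and isolates one core problem. Section~\ref{sec:cont} reduces its continuous version to the discrete one, which Section~\ref{sec:disc} solves. Section~\ref{sec:exp} treats the expected payoff, and Section~\ref{sec:hard} proves the lower bounds.

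\section{Eliminating the Probabilities}\label{sec:prob}

For an integer $R\ge2$, let $\cG$ be the set of vectors in $\{0,1,\dots,R,\infty\}^c$ with at least one finite coordinate. Let $S(r)$ be the set of finite coordinates of $r$.

\begin{definition}
Given a rational $\Delta>0$ and a set $\cR\subseteq\cG$, a tuple $X$ of pure strategies \emph{protects $\cR$ with error $e$} if $\cost_X(\Delta(r-e))>m$ for all $r\in\cR$. The \emph{protection problem} is to output a tuple that protects $\cR$ with error $7$, or to report correctly that none protects $\cR$ with error $0$.
\end{definition}

\begin{theorem}\label{thm:core}
The protection problem can be solved in time $2^{\poly(R)}L^{O(4^c)}$ in both variants of the game.
\end{theorem}

We prove this in the next two sections. It implies our first main theorem.

\begin{theorem}\label{thm:threshold}
In either variant of the game, if player~1 has a $(u,p)$-maximin $c$-strategy, then a $((1-\eps)u,p)$-maximin $c$-strategy can be found in time $2^{\poly(1/\eps)}L^{O(4^c)}$.
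\end{theorem}
\begin{proof}
As in \cite[Section 4]{source}, we enumerate the families $\cF$ of nonempty subsets of $[c]$. For each one, a linear program looks for probabilities with $\sum_{j\in S}p_j\le1-p$ for all $S\notin\cF$. If they exist, we solve the protection problem with $R=\lceil8/\eps\rceil$, $\Delta=u/R$ and $\cR=\{r_S:S\in\cF\}$, where $r_S$ equals $R-1$ on $S$ and $\infty$ elsewhere.

Suppose a tuple is returned. Since $(1-\eps)u\le\Delta(R-8)$, for every strategy $y$ of player~2 the set $\{j:\mathsf u(x^j,y)<(1-\eps)u\}$ is not in $\cF$. So it has probability at most $1-p$.

Some call does return a tuple. Take a $(u,p)$-maximin $c$-strategy, and let $\cF$ consist of its sets of probability greater than $1-p$. Player~2 cannot hold all members of such a set below $u$, so the strategy's tuple protects $\cR$ with error $0$.
\end{proof}

\section{Continuous Colonel Blotto}\label{sec:cont}

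\begin{lemma}\label{lem:scale}
Let $K=(k+1)\,(ck+1)!$. If a real tuple protects $\cR$ with error $0$ for the budgets $(n,m)$, then an integral tuple does so for the budgets $(Kn,Km)$.
\end{lemma}
\begin{proof}
Fix orders that sort the bids of the given tuple. Maximize $t\in[0,1]$ over the tuples $X$ with budget $n$ that respect these orders, subject to every form of Observation~\ref{obs:forms} for every $\Delta r$, $r\in\cR$, being at least $m+t$. The optimum is positive. The program has $ck+1$ variables, coefficients in $\{0,\pm1\}$ and integral right-hand sides. Hence an optimal vertex has $t\ge1/(ck+1)!$. The tuple $\lfloor KX\rfloor$ respects the orders and the budget $Kn$, and on it each form is at least $Km+Kt-k>Km$.
\end{proof}

Conversely, dividing a tuple by $K$ divides all its costs by $K$. Since $\log K=O(k\log(2k))$, it suffices to prove Theorem~\ref{thm:core} for the discrete game. We also record the one case that has a faster scheme. In it the two objectives coincide.

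\begin{observation}\label{obs:fptas}
For $c=1$ the continuous game has an FPTAS.
\end{observation}
\begin{proof}
We round the weights in the linear program of \cite{elections}. Given $u$, let $w_i'=\lceil kw_i/(\eps u)\rceil$, and call $T\subseteq[k]$ \emph{small} if $w'(T)<k/\eps$. Small sets have $w(T)<u$, and sets with $w(T)<(1-\eps)u$ are small. Maximize $\min_{T\text{ small}}x([k]\setminus T)$ over pure strategies $x$. The ellipsoid method applies, because separation is a knapsack problem of capacity $k/\eps$. If some pure strategy guarantees $u$, the optimum exceeds $m$. If the optimum exceeds $m$, the solution guarantees $(1-\eps)u$. Binary search over integers $u$ completes the proof.
\end{proof}

\section{Discrete Colonel Blotto}\label{sec:disc}

\paragraph{Overview of the algorithm.}
Steps 1 and 2 round the weights and show that a solution can be taken to have few types and few orders of magnitude. Step 3 describes the light battlefields by linear constraints. Step 4 adds the heavy battlefields, which brings in $2^c-1$ bilinear equations, and Step 5 linearizes these. To \emph{guess} a value means to try all possibilities for it.

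\subsection{Step 1: Rounding the Weights}

Divide the weights by $\Delta$, so that $\Delta=1$. Cap them at $R+1$, which changes no cost at a vector whose finite coordinates are at most $R$. Then replace $w_i$ by $\lceil(1+1/R)^e\rceil/k$, where $e\ge0$ is the least integer with $(1+1/R)^e\ge kw_i$. The new weight lies between $w_i$ and $(1+1/R)w_i+1/k$. So no payoff decreases, and a payoff of at most $R$ increases by at most $2$. It is therefore enough to achieve error $5$ for the new weights, which we again call $w_i$.

Each $kw_i$ is now a positive integer of size at most $4kR$, and there are $O(R\log(kR))$ distinct weights. Put $E=|\cG|+c$. Battlefield $i$ is \emph{light} if $w_i\le1/E$, and \emph{heavy} otherwise. There are $O(R\log R)$ distinct heavy weights. A \emph{solution} is an integral tuple that protects $\cR$ with error $0$ for the new weights.

\subsection{Step 2: Few Types and Few Scales}

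The next lemma combines the balancing of equal-weight battlefields in \cite{source} with the parity argument of Eisenbrand and Shmonin \cite{es}.

\begin{lemma}\label{lem:types}
If a solution exists, there is one with the following properties.
\begin{enumerate}
\item The battlefields of each weight split into at most $c!\,2^c$ \emph{types}, and battlefields of one type have the same bid vector.
\item Every bid equals $(\alpha_1n+\alpha_2m+\alpha_3)/D$ for integers $|\alpha_1|,|\alpha_2|,|\alpha_3|\le Z_0$ and a common integer $1\le D\le Z_0$. Here $Z_0$ is an explicit bound with $\log Z_0=O(R\log^2(kR))$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a solution that minimizes the sum of the squares of the bids, and fix orders that sort its bids. Group the battlefields into types by weight, order and bid vector modulo $2$. Swapping the bid vectors of two battlefields of one type gives another solution with the same orders. The average of the two solutions is integral, and it is a solution by Observation~\ref{obs:forms}. By minimality the two bid vectors are equal.

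Now fix the types and orders, and regard the bids of the types as $\nu=O(R\log(kR))$ variables. By Observation~\ref{obs:forms}, the solutions of this shape are the integer points of a polytope. Its matrix has integer entries of absolute value at most $k$, so its subdeterminants are at most $\Gamma_0=(\nu k)^\nu$ in absolute value. Its right-hand sides lie in $\{0,n,-m-1\}$. By the proximity theorem of Cook et al.~\cite{cgst}, if such a polytope has an integer point, then each of its points is within $\ell_\infty$-distance $\nu\Gamma_0$ of one of its integer points. Apply this to a vertex. By Cramer's rule, the resulting integer point has property 2 with $Z_0=2\nu\Gamma_0^2$.
\end{proof}

Put $Z=2c!\,(4kR)^cZ_0$. Call a number \emph{simple} if it equals $(\alpha_1n+\alpha_2m+\alpha_3)/D$ for integers $|\alpha_1|,|\alpha_2|,|\alpha_3|\le Z$ and $1\le D\le Z$.

\begin{lemma}\label{lem:list}
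In time $\poly(L,R)$ we can compute a list $\cL$ of $O(R\log Z)$ nonnegative rationals that meets $[t,(1+1/R)t]$ for every simple $t\ge0$.
\end{lemma}
\begin{proof}
Let $\mathcal V$ be the set of positive values of $\alpha_1n+\alpha_2m+\alpha_3$ with integer coefficients in $[-Z,Z]$. Let $t_1=\min\mathcal V$, and let $t_{h+1}$ be the least element of $\mathcal V$ above $18Z^3t_h$, if there is one. Each $t_h$ is found by an integer program in three variables \cite{lenstra}.

We claim that $t_4$ does not exist. Otherwise, by Cramer's rule, the four coefficient vectors satisfy a nontrivial integer relation with coefficients of absolute value at most $6Z^3$. Then $t_1,\dots,t_4$ satisfy the same relation. This is impossible, because its last nonzero term exceeds all the others together in absolute value.

So every positive simple number lies in one of at most three intervals $[t_h/Z,\,18Z^3t_h]$. Cover these by geometric progressions of ratio $1+1/R$, and add $0$.
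\end{proof}

\subsection{Step 3: Prices and Menus for the Light Battlefields}

For a \emph{price vector} $\lambda\in\mathbb R^c_{\ge0}$ let $|\lambda|=\sum_j\lambda_j$. For a bid vector $z$ define
\[
\phi_i(z,\lambda)=\min_{y\ge0}\Big(y+w_i\sum_{j:z^j>y}\lambda_j\Big),\qquad
\Phi_X(\lambda)=\sum_{i\text{ light}}\phi_i(x_i,\lambda).
\]
These functions are nondecreasing in $\lambda$, and $0\le\phi_i\le w_i|\lambda|$. If a response $y$ gives the payoff vector $v$ on the light battlefields, then
\begin{equation}\label{eq:weak}
\sum_{i\text{ light}}y_i\ \ge\ \Phi_X(\lambda)-\lambda\cdot v .
\end{equation}
A price vector \emph{for} $s\in\cG$ is one that vanishes outside $S(s)$. In inner products we take $0\cdot\infty=0$.

\begin{lemma}\label{lem:prices}
Let $X$ be as in Lemma~\ref{lem:types}. There are integers $\gamma_S$ for the nonempty $S\subseteq[c]$, and for each $s\in\cG$ there are a price vector $\lambda^s\in\cL^c$ for $s$ and an offset
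\[
o_s\in\{\lfloor h|\lambda^s|\rfloor+e:\ h\in\{0,\dots,R\},\ e\in\{0,1\}\},
\]
such that:
\begin{enumerate}
\item player~2 can hold the payoffs on the light battlefields to at most $s+1$ with at most $\gamma_{S(s)}+o_s$ troops;
\item $\Phi_X(\lambda^s)-\lambda^s\cdot(s-2)\ge\gamma_{S(s)}+o_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S=S(s)$. Allow player~2 to choose a distribution over $\{0,x_i^1,\dots,x_i^c\}$ on each light battlefield. Let $g(s)$ be his least expected cost subject to expected light payoffs of at most $s$. This linear program is feasible and has at most $c$ constraints linking different battlefields. So an optimal vertex randomizes on at most $c$ battlefields. Bidding $0$ on these raises each payoff by at most $c/E\le1$. Thus he can enforce $s+1$ with at most $\lfloor g(s)\rfloor$ troops.

By duality, $g(s)$ is the maximum of $\Phi_X(\lambda)-\lambda\cdot s$ over the price vectors for $s$. This function is affine on each cell of an arrangement of hyperplanes of the forms $\lambda_j=0$ and $\lambda(J)=(y'-y)/w_i$, where $J\subseteq S$ and $y,y'\in\{0,x_i^1,\dots,x_i^c\}$. Hence some maximizer $\lambda$ solves a nonsingular system of $|S|$ such equations. Since each $kw_i$ is an integer of size at most $4kR$, Cramer's rule and Lemma~\ref{lem:types} show that its coordinates are simple.

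Round these coordinates up into $\cL$ by Lemma~\ref{lem:list} to get $\lambda^s$. Then $(\lambda^s-\lambda)\cdot s\le|\lambda^s|$, so
\begin{equation}\label{eq:dual}
\Phi_X(\lambda^s)-\lambda^s\cdot(s-2)\ \ge\ \Phi_X(\lambda)-\lambda\cdot s+|\lambda^s|\ =\ g(s)+|\lambda^s| .
\end{equation}
Let $g_S$ be the value of $g$ at the vector that is $R$ on $S$ and $\infty$ elsewhere. We have $g(s)\ge g_S\ge\Phi_X(\lambda)-R|\lambda|\ge g(s)-R|\lambda^s|$. So some $h\in\{0,\dots,R\}$ satisfies
\[
g(s)\le g_S+h|\lambda^s|\le g(s)+|\lambda^s| .
\]
Set $\gamma_S=\lfloor g_S\rfloor$ and $o_s=\lfloor g_S+h|\lambda^s|\rfloor-\gamma_S$. The left inequality gives property 1. The right one and \eqref{eq:dual} give property 2.
\end{proof}

We guess the vectors $\lambda^s$ and the offsets $o_s$, and keep the $\gamma_S$ as variables. The number of guesses is $|\cL|^{c|\cG|}(2R+2)^{|\cG|}$. This is at most $2^{\poly(R)}k$, because $(\ln(kR))^f\le f!\,kR$ for every positive integer $f$.

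\begin{lemma}\label{lem:menu}
Given the vectors $\lambda^s$, we can compute for each light battlefield $i$ a \emph{menu} $\mathcal M_i\subseteq\{0,\dots,n\}^c$ of size $\poly(R)$ with the following property. For every $x\in\{0,\dots,n\}^c$ there is a random $z\in\mathcal M_i$ with $\mathbb E z=x$ and $\mathbb E\,\phi_i(z,\lambda^s)=\phi_i(x,\lambda^s)$ for all $s\in\cG$.
\end{lemma}
\begin{proof}
Let $\mathcal B$ consist of $0$, $\pm n$, and the floors and ceilings of all numbers $w_i(\lambda^s(J)-\lambda^s(J'))$ with $s\in\cG$ and $J,J'\subseteq[c]$. This set is closed under negation. Let $\mathcal M_i$ consist of the vectors in $\{0,\dots,n\}^c$ in which each coordinate is a sum of at most $c$ elements of $\mathcal B$.

Put $z^0=x^0=0$. Let $P$ be the polytope defined by those inequalities $z^j-z^{j'}\le b$, with $0\le j,j'\le c$ and $b\in\mathcal B$, that $x$ satisfies. Then $x\in P\subseteq[0,n]^c$. At a vertex of $P$ the tight inequalities connect every index to $0$, so every vertex lies in $\mathcal M_i$. Now
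\[
\phi_i(z,\lambda^s)=\min_{J\subseteq[c]}\Big(\max_{j\in J\cup\{0\}}z^j+w_i\lambda^s([c]\setminus J)\Big).
\]
The choices that attain these maxima and this minimum at $x$ are certified by inequalities $x^j-x^{j'}\le b$ with $\lfloor b\rfloor\in\mathcal B$. Since $x$ is integral, the same inequalities hold throughout $P$. So each $\phi_i(\cdot,\lambda^s)$ is affine on $P$, and it remains to write $x$ as a convex combination of vertices.
\end{proof}

\subsection{Step 4: A Program with Few Bilinear Equations}

We guess the number $T=O(R\log R)$ of heavy types, and the weight and order of each type $\tau$. Its number of battlefields $N_\tau$ and its bid vector $a_\tau$ are variables. With $B=cRE$, we also guess $\bar N_\tau=\min\{N_\tau,B\}$. Let $a$ be the vector of all $d=cT$ bids.

For nonempty $S\subseteq[c]$, matching every strategy in $S$ on every heavy battlefield costs
\[
M_S=\sum_\tau N_\tau\max_{j\in S}a_\tau^j .
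\]
The guessed orders determine where the maxima are attained. So these $q=2^c-1$ equations read $M=Q(N)a$, where each entry of the $q\times d$ matrix $Q(N)$ is $0$ or one of the $N_\tau$.

Against the strategies in $S$, player~2 chooses on each heavy battlefield an initial segment of the order restricted to $S$, and he is charged as in Observation~\ref{obs:forms}. He \emph{concedes} the battlefield if the segment is not all of $S$. A \emph{pattern} $\kappa$ for $S$ says how many battlefields of each type are conceded with each segment, with at most $\bar N_\tau$ concessions in type $\tau$. There are at most $(B+1)^d$ patterns for $S$. A pattern has a known vector $v_\kappa$ of charges, which we set to $0$ outside $S$. It costs $M_S-\sav_\kappa(a)$, where $\sav_\kappa$ is a known linear form with integer coefficients in $[-B,B]$. Each concession is charged more than $1/E$ in some coordinate of $S$. So every choice charged at most $R$ throughout $S$ is described by a pattern.

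Our program has integer variables $N,a,M,\gamma$. For each light battlefield $i$ it also has real variables that describe the distribution of a random $z_i\in\mathcal M_i$. The expectations below are linear in these real variables.
\begin{enumerate}
\item[(P1)] $N_\tau=\bar N_\tau$ if $\bar N_\tau<B$, and $N_\tau\ge B$ otherwise. For each heavy weight, the counts of its types add up to its number of battlefields.
\item[(P2)] Each $a_\tau$ is nonnegative and nondecreasing along its order.
\item[(P3)] $\sav_\kappa(a)\le M_S+\gamma_S+o_s-m-1$ for every $r\in\cR$ and every pattern $\kappa$ for $S=S(r)$ with $v_\kappa\le r-1$. Here $s=\lfloor r-v_\kappa\rfloor-1\in\cG$.
\item[(P4)] $M=Q(N)a$.
\item[(P5)] $M_{\{j\}}+\sum_{i\text{ light}}\mathbb E z_i^j\le n$ for every $j\in[c]$.
\item[(P6)] $\sum_{i\text{ light}}\mathbb E\,\phi_i(z_i,\lambda^s)-\lambda^s\cdot(s-2)\ge\gamma_{S(s)}+o_s$ for every $s\in\cG$.
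\end{enumerate}

\begin{lemma}\label{lem:program}
If a solution exists, the program is feasible for some guess. From any feasible point, for any guess, we can compute in time $\poly(L,R)$ a tuple that protects $\cR$ with error $5$.
\end{lemma}
\begin{proof}
Take $X$ from Lemma~\ref{lem:types}, the data of Lemma~\ref{lem:prices}, and the distributions of Lemma~\ref{lem:menu}. All constraints except (P3) are immediate. For (P3), combine the pattern $\kappa$ with the light response in Lemma~\ref{lem:prices}. The payoffs are at most $v_\kappa+s+1\le r$. The cost is therefore at least $m+1$, and it is at most $M_S-\sav_\kappa(a)+\gamma_S+o_s$.

Conversely, take a feasible point and fix its integer variables. Only the $E$ constraints (P5) and (P6) link different light battlefields. So at a vertex of the remaining polytope, at most $E$ of the $z_i$ are not deterministic. Define $X'$ by bidding $0$ on these battlefields, $z_i$ on the other light battlefields, and $a_\tau$ on $N_\tau$ heavy battlefields of the weight of $\tau$. The budgets hold by (P5). The discarded battlefields contributed at most $|\lambda^s|$ to (P6), so
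\begin{equation}\label{eq:cert}
\Phi_{X'}(\lambda^s)-\lambda^s\cdot(s-3)\ge\gamma_{S(s)}+o_s\qquad\text{for all }s\in\cG .
\end{equation}
Suppose $v(X',y)\le r-5$ for some $r\in\cR$, and let $S=S(r)$. The heavy part of $y$ defines a pattern $\kappa$ whose charges equal the heavy payoffs on $S$. This part costs at least $M_S-\sav_\kappa(a)$. With $s$ as in (P3), the light payoffs are at most $r-5-v_\kappa\le s-3$. By \eqref{eq:weak} and \eqref{eq:cert}, the light part costs at least $\gamma_S+o_s$. By (P3), the total is at least $m+1$.
\end{proof}

\subsection{Step 5: Linearizing the Program}

Only (P4) is nonlinear, and we may assume $d\ge1$. Guessing $N$ would cost $k^T$, with $T$ depending on $R$. The following variant of Gomory's bound for corner polyhedra \cite{gomory} lets us avoid this.

\begin{lemma}\label{lem:slack}
Let $A$ be an integer matrix with $d$ columns, rank $d$ and entries in $[-B,B]$. Let $Q$ be a $q\times d$ integer matrix with entries in $[-k,k]$, and let $b$ be integral. Suppose $a$ is the lexicographically least integer point of $\{Aa\le b,\ Qa=M\}$. Put
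\[
\sigma=b-Aa,\qquad \Gamma=(dB)^d,\qquad H=(3d^2\Gamma k)^q,\qquad Y=(d\Gamma)^dH^{q+1}.
\]
Then there are a set $I$ of $d$ linearly independent rows of $A$ and a set $I_0\subseteq I$ with $|I_0|\le q$ such that $\prod_{i\in I\setminus I_0}(1+\sigma_i)\le Y$.
\end{lemma}
\begin{proof}
Scan the rows in nondecreasing order of slack, and put a row in $I$ if it is independent of those already chosen. Let $D=|\det A_I|$ and $U=DA_I^{-1}$. By Cramer's rule, $U$ and every row $A_eU$ are integral with entries in $[-\Gamma,\Gamma]$. By the choice of $I$, entry $i$ of $A_eU$ vanishes unless $\sigma_i\le\sigma_e$.

Let $h_i=\lfloor\sigma_i/(d\Gamma)\rfloor$, and let $t\in\mathbb Z^I$ be nonzero with $|t_i|\le h_i$ for all $i$. Then $|A_eUt|\le\sigma_e$ for every row $e$, so both points $a\pm Ut$ satisfy the inequalities. One of them is lexicographically smaller than $a$. Hence $QUt\ne0$.

It follows that $QU$ is injective on the integer vectors with $0\le t_i\le\min\{h_i,H\}$. On these, each coordinate of $QUt$ has absolute value at most $d^2\Gamma kH$. Therefore
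\[
\prod_{i\in I}\big(1+\min\{h_i,H\}\big)\le(3d^2\Gamma kH)^q=H^{q+1}.
\]
So $I_0=\{i:h_i\ge H\}$ has at most $q$ elements. For the other rows use $1+\sigma_i\le d\Gamma(1+h_i)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Write (P2) and (P3) as $Aa\le b_0+F\theta$, where $\theta=M+\gamma$. Here $b_0$ is a known integer vector, $F$ is a $0/1$ matrix, and $A$ is as in Lemma~\ref{lem:slack} with $2^{\poly(R)}$ rows. The vector $a$ occurs only in (P2)--(P4). So in a feasible point we may fix all other variables and take $a$ lexicographically least, which is possible since $a\ge0$.

Guess $I$, $I_0$ and the slacks $\sigma_i$ for $i\in I\setminus I_0$. The number of slack vectors allowed by Lemma~\ref{lem:slack} is at most
\[
\sum_{\sigma\ge0}\frac{Y^2}{\prod_i(1+\sigma_i)^2}\le2^dY^2=2^{\poly(R)}k^{2q(q+1)} .
\]
With $D$ and $U$ as in that lemma, $Da=U\big((b_0+F\theta)_I-\sigma_I\big)$. This has the form $Da=a_0+V\xi$, where $\xi=(\theta,\sigma_{I_0})$ has at most $2q$ coordinates. The vector $a_0$ is known, and $V$ is a known integer matrix with entries in $[-d\Gamma,d\Gamma]$.

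Next guess the integer matrix $\Omega=Q(N)V$. There are at most $(3d^2\Gamma k)^{2q^2}$ choices. Add $\xi$ to the variables and replace (P4) by
\[
Da=a_0+V\xi,\qquad Q(N)V=\Omega,\qquad DM=Q(N)a_0+\Omega\xi .
\]
These equations are linear. They imply (P4) for every guess, and our feasible point satisfies them for the right guess.

A mixed integer linear program with $\nu$ integer variables can be solved in time $2^{\poly(\nu)}$ times a fixed polynomial in its size \cite{lenstra,kannan}. Ours has $\poly(R)$ integer variables and size $2^{\poly(R)}\poly(L)$. All steps together make $2^{\poly(R)}k^{O(4^c)}$ guesses. If one of the programs is feasible, Lemma~\ref{lem:program} and Step 1 give a tuple with error $7$. Otherwise no solution exists. Lemma~\ref{lem:scale} extends the result to the continuous game.
\end{proof}

\section{Extension to the Expected Payoff}\label{sec:exp}

\begin{theorem}\label{thm:expect}
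In either variant of the game, a $c$-strategy that guarantees an expected payoff of at least $(1-\eps)\opt$ can be found in time $2^{\poly(1/\eps)}L^{O(4^c)}$.
\end{theorem}
\begin{proof}
We assume that $1/\eps\ge10$ is an integer and achieve the factor $1-10\eps$. Let $P=c/\eps$ and $R=P/\eps$. We try every probability vector $\pi$ whose entries are positive multiples of $1/P$, and every $U=(1+\eps)^e/(4c)\le w([k])$ with $e\in\mathbb Z_{\ge0}$. For each pair we solve the protection problem with
\[
\Delta=\eps U,\qquad \cR=\{r\in\{0,\dots,R\}^c:\ \eps\,\pi\cdot r\le1\}.
\]
We output the tuple and the vector $\pi$ of a successful call with the largest $U$. If no call succeeds, we output any strategy.

A successful call guarantees more than $(1-8\eps)U$. Indeed, suppose that a response gives payoffs $v$ with $\pi\cdot v\le(1-8\eps)U$, and put $r=\lceil v/\Delta\rceil+7$. Then $\eps\,\pi\cdot r\le1$. This forces $r\le R$, so $r\in\cR$. Since $v\le\Delta(r-7)$, the response costs more than $m$.

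Now suppose $\opt>0$, and take an optimal tuple $X$ with probabilities $p_j$. Playing $X$ uniformly shows that $\opt\ge1/c$. The numbers $(\lfloor(P-c)p_j\rfloor+1)/P$ sum to at most $1$, so some vector that we try has $\pi_j\ge(1-\eps)p_j$ for all $j$. With it, $X$ guarantees $(1-\eps)\opt$. Some value that we try satisfies $\frac{1-\eps}{1+\eps}\opt\le U<(1-\eps)\opt$. For this pair $X$ protects $\cR$ with error $0$, so the call succeeds. Finally, $(1-8\eps)\frac{1-\eps}{1+\eps}\ge1-10\eps$.
\end{proof}

With a gap between the budgets of the kind assumed in \cite{source}, Step 5 is not needed.

\begin{corollary}\label{cor:gap}
Let $t=\lfloor(1-p)c\rfloor+1$ in Theorem~\ref{thm:threshold}, and $t=c$ in Theorem~\ref{thm:expect}. If $tn\ge(1+\eta)m$ for a given $\eta>0$, then both running times can be replaced by $f(c,\eps,\eta)L^{O(1)}$, with an absolute constant in the exponent.
\end{corollary}
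\begin{proof}
Only Step 5 makes the exponent of $L$ depend on $c$. Work in the rounded discrete instance, and fix an integer $k_1>2B(1+\eta)/\eta$. Suppose that $n<k_1$ or that there are fewer than $ck_1$ heavy battlefields. Then fewer than $ck_1$ heavy battlefields receive troops. We guess which types have $a_\tau=0$, and the counts of all other types. This makes (P4) linear.

Otherwise, give each pure strategy $k_1$ heavy battlefields of its own, and spread its troops over them as evenly as possible. To hold it to at most $R$, player~2 can concede at most $B$ of these battlefields. So he must spend at least $n-2Bn/k_1>n/(1+\eta)$ on them. This tuple therefore protects every $r$ with $|S(r)|\ge t$. In Theorem~\ref{thm:expect} these vectors include all of $\cR$. In Theorem~\ref{thm:threshold} we use the family $\cF=\{S:|S|\ge t\}$ with uniform probabilities, which qualify because $(t-1)/c\le1-p$.
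\end{proof}

\section{Complexity Results}\label{sec:hard}

\begin{theorem}\label{thm:hard}
Fix $c\ge1$ in the discrete game, or $c\ge2$ in the continuous game. Given an instance and an integer $C$, with all numbers in unary, it is NP-hard to distinguish between the following cases.
\begin{itemize}
\item[] \textup{(Yes)} Some $c$-strategy guarantees an expected payoff of at least $C+1$.
\item[] \textup{(No)} For any $c$ pure strategies, one strategy of player~2 holds all of them to at most $C$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor:hard}
In these cases neither objective has an FPTAS unless $\mathrm P=\mathrm{NP}$. Under the exponential time hypothesis \cite{ip}, neither has a scheme with running time $2^{(1/\eps)^{o(1)}}\poly(L)$.
\end{corollary}
\begin{proof}
In a Yes instance, playing the tuple uniformly is $(C+1,1/c)$-maximin. So with $\eps=1/(C+2)$, a scheme for either objective returns, within its time bound, a tuple with $\cost_X(C,\dots,C)>m$. A No instance has no such tuple. The inequality can be checked by dynamic programming over the payoff vectors in $\{0,\dots,C\}^c$. Both claims follow, since $1/\eps$ is polynomial in the size of the 3SAT formula from which the reduction starts.
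\end{proof}

We reduce from vertex cover. The auxiliary notation of Section~\ref{sec:disc} is no longer in use. Let $(V,E)$ be a graph, let $N=|V|+|E|$, and let $t\le|V|$ be the desired size of a cover. The \emph{elements} are the members of $V\cup E$. A \emph{triple} is an edge together with its two endpoints. A set of elements that meets every triple gives a vertex cover of at most the same size, by replacing each edge with an endpoint.

\begin{lemma}\label{lem:labels}
For fixed $\ell\ge3$, we can compute in polynomial time a prime $6<q\le\poly(N)$ and labels $\alpha_\tau\not\equiv0\pmod q$ of the elements with two properties. The labels of each triple sum to $3$. Every nonempty multiset of at most $\ell$ elements whose label sum is congruent to one of $0,\dots,6$ modulo $q$ contains a triple.
\end{lemma}
\begin{proof}
There are at most $(2N+1)^{2\ell}$ nonzero vectors $z\in\mathbb Z^V$ with $\|z\|_1\le2\ell$. Choose positive integers $a_v$ one at a time so that $z\cdot a\ne0$ for all of them. Each $z$ excludes at most one value, at its last nonzero coordinate, so polynomially bounded values suffice. Set $\alpha_v=(3\ell+7)a_v$ for a vertex $v$, and $\alpha_e=3-\alpha_u-\alpha_v$ for an edge $e=uv$. Let $q$ be the least prime above $\ell\max_\tau|\alpha_\tau|+6$.

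A multiset of size at most $\ell$ with multiplicities $h_\tau$ has label sum $3\sum_eh_e+(3\ell+7)\,z\cdot a$. Here $z_v=h_v-\sum_{e\ni v}h_e$, so $\|z\|_1\le2\ell$. If $z\ne0$, the absolute value of this sum is between $7$ and $q-7$. If $z=0$ and the multiset is nonempty, then it contains an edge and both its endpoints.
\end{proof}

\subsection{The Case of One Strategy in the Discrete Game}

Use Lemma~\ref{lem:labels} with $\ell=3$. Define $w_\tau\in[q-1]$ by $3w_\tau\equiv\alpha_\tau\pmod q$, and put
\[
C=q^2+1,\qquad d=4q^2,\qquad \mu=(N+1)qd+1,\qquad \mu'=\mu(Nd+1).
\]
There are $\mu$ battlefields of weight $w_\tau$ for each element $\tau$, and $\mu'$ \emph{fillers} of weight $q$. The budgets are
\[
n=4q\mu'+\mu\Big(4\sum_\tau w_\tau-N-t\Big)\ge4q\mu',\qquad m=n-d-1 .
\]
We may assume that player~1 uses all his troops. Then $x$ guarantees more than $C$ if and only if
\begin{equation}\label{eq:dff}
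x(T)\le d\quad\text{for every set $T$ of battlefields with } w(T)\le C .
\end{equation}
We show that such an $x$ exists if and only if there is a vertex cover of size $t$.

\paragraph{From a cover to a strategy.}
Let $U$ be a cover of size $t$. Bid $4q$ on each filler. On each copy of $\tau$, bid $4w_\tau-2$ if $\tau\in U$ and $4w_\tau-1$ otherwise. This uses $n$ troops. If $w(T)\le q^2$, then $x(T)\le4w(T)\le d$. If $w(T)=C$, the elements in $T$ have label sum $3$ modulo $q$. So either there are at least four of them, or they form a triple, which meets $U$. In both cases $x(T)\le4C-4=d$.

\paragraph{From a strategy to a cover.}
Suppose \eqref{eq:dff} holds. Let $\xi_\tau$ be the $q$th largest bid on the copies of $\tau$, and let $\xi_0$ be the $q$th largest bid on the fillers. No bid exceeds $d$, so
\begin{equation}\label{eq:count}
n\le\mu'\xi_0+\mu\sum_\tau\xi_\tau+\mu-1 .
\end{equation}
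Applying \eqref{eq:dff} to $q$ fillers gives $\xi_0\le4q$. If $\xi_0<4q$, then \eqref{eq:count} gives $n<4q\mu'$. Hence $\xi_0=4q$. With $\pi_\tau=4w_\tau-\xi_\tau$, inequality \eqref{eq:count} now gives $\sum_\tau\pi_\tau\le N+t$.

Consider a multiset of at most $q$ elements whose weight is $1$ modulo $q$. At most $q$ fillers complete it to weight $C$. Applying \eqref{eq:dff} to the copies with the largest bids shows that $\pi$ sums to at least $4$ on the multiset. Since $q$ is prime, fewer than $q$ copies of any one element $\tau$ form such a multiset. So the integer $\pi_\tau$ is at least $1$. Each triple is also such a multiset, so it contains an element with $\pi_\tau\ge2$. There are at most $t$ of these elements, and they give a cover.

\subsection{The Case of 2-Strategies in the Continuous Game}

Vertex cover in graphs of bounded degree is hard to approximate \cite{py,almss}. We use this in the following form. There is an integer $g\ge1$ such that it is NP-hard to distinguish graphs with a cover of size $t$ from graphs in which every cover has size at least $t+N/g$.

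Use Lemma~\ref{lem:labels} with $\ell=18g$, and put
\begin{gather*}
\rho=6\ell q,\qquad s_1=\rho q,\qquad s_2=s_1+1,\qquad \Lambda=s_1s_2,\\
C_0=2q\Lambda,\qquad C=C_0+3\rho,\qquad \mu=C_0,\qquad J=\mu N .
\end{gather*}
There are three kinds of battlefields.
\begin{itemize}
\item For each element $\tau$ there are $\mu$ \emph{graph battlefields}. Their weight is the integer $w_\tau\in[\Lambda,2\Lambda)$ with $w_\tau\equiv\rho\alpha_\tau\pmod{s_1}$ and $w_\tau\equiv\rho\pmod{s_2}$.
\item There are $J$ \emph{dummies} of weight $C_0$.
\item For $j=1,2$ there are \emph{$j$-fillers} of weight $s_j$, with total weight $8JC_0$.
\end{itemize}
The total weight $W$ lies between $17JC_0$ and $18JC_0$. Put
\[
d=(s_1+s_2)C_0,\quad W'=W-\rho\mu t-36qJ-3C_0,\quad
n=\Big\lfloor\frac{\Lambda W'}{s_1+s_2}\Big\rfloor,\quad m=2n-d-1 .
\]
All these numbers are polynomial in $N$.

\begin{lemma}\label{lem:yes}
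If there is a cover $U$ of size $t$, some $2$-strategy guarantees an expected payoff of at least $C+1/(s_1+s_2)$.
\end{lemma}
\begin{proof}
We split the battlefields into $A_1$ and $A_2$. The $2$-fillers and the copies of the vertices in $U$ go to $A_2$. The $1$-fillers and the other graph battlefields go to $A_1$. The dummies are assigned below. On $A_1$, define $b_i=s_2(w_i-36q)$ for a graph battlefield and $b_i=s_2w_i$ otherwise. On $A_2$, define $b_i=s_1(w_i-\rho)$ for a graph battlefield and $b_i=s_1w_i$ otherwise.

If all dummies are in $A_1$, then $b(A_1)\ge b(A_2)$. If all are in $A_2$, then $b(A_2)\ge9s_1JC_0\ge(8+1/q)s_2JC_0\ge b(A_1)$. Moving one dummy changes the difference by $d$, so we can assign them with $|b(A_1)-b(A_2)|\le d$. Moreover, $b(A_1)/s_2+b(A_2)/s_1\ge W'+3C_0$ and $d/s_1\le3C_0$. Hence both $b(A_1)$ and $b(A_2)$ are at least $n$. Let $x^j\le b$ be supported on $A_j$ and use exactly $n$ troops. Play $x^1$ with probability $s_2/(s_1+s_2)$, and $x^2$ otherwise.

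Suppose that a response holds the expected payoff to at most $C$. Let $T_j\subseteq A_j$ be the set won by $x^j$. Then
\[
Y:=s_2w(T_1)+b(T_2)\le(s_1+s_2)C<d+6\rho s_2 .
\]
We claim that $b(T_1)+b(T_2)\le d$. This is clear if $Y\le d$. Otherwise, note that $d$ and $b(T_2)$ are multiples of $\Lambda=q\rho s_2$. Also $s_2w(T_1)$ is congruent modulo $\Lambda$ to $\rho s_2$ times the label sum of the graph battlefields in $T_1$. So this label sum is one of $1,\dots,5$ modulo $q$. Since $A_1$ contains no triple, $T_1$ has more than $\ell$ graph battlefields. Therefore $b(T_1)+b(T_2)\le Y-36q\ell s_2=Y-6\rho s_2<d$.

By the claim, the response costs at least $2n-d>m$. So the expected payoff always exceeds $C$, and it is a multiple of $1/(s_1+s_2)$.
\end{proof}

\begin{lemma}\label{lem:pack}
Suppose every cover has size at least $t+N/g$. Then $n\ge d+1$. Moreover, for every partition $(A_1,A_2)$ of the battlefields, each $A_j$ can be packed into $\beta_j\ge1$ bins of weight at most $C$, so that $1/\beta_1+1/\beta_2\ge(d+1)/n$.
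\end{lemma}
\begin{proof}
We have $(s_1+s_2)^2=4\Lambda+1$, $d\ge4\Lambda$, $2\le W/\Lambda\le36qJ$ and $J\ge C_0$. Thus
\begin{equation}\label{eq:ratio}
\begin{split}
\frac{4C_0n}{d+1}&\ge W'-\frac W{4\Lambda}-1-\frac Wd\ge W'-36qJ\\
&\ge W-\rho\mu t-108qJ+7C_0\ge16JC_0 .
\end{split}
\end{equation}
In particular $n/(d+1)\ge4J$.

Call a part \emph{$j$-rich} if its $j$-fillers weigh at least $JC_0$. A part that is neither $1$-rich nor $2$-rich fits into $4J$ bins: $J$ each for its graph battlefields, its dummies and its two kinds of fillers. In that case we are done. Otherwise each part is rich for some $j$, and for each $j$ some part is $j$-rich. After renaming the parts, $A_1$ is $1$-rich and $A_2$ is $2$-rich.

Group the graph battlefields into $\mu$ copies of $V\cup E$. In each copy choose a maximal family of disjoint triples inside $A_1$. The members of these triples, together with the elements of the copy that lie in $A_2$, meet every triple. So there are at least $t+N/g$ of them. We now pack as follows.
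\begin{enumerate}
\item Each chosen triple gets a bin, which $1$-fillers complete to weight $C_0+3\rho$.
\item Each graph battlefield in $A_2$ gets a bin, which $2$-fillers complete to weight $C_0+\rho$.
\item The weights of the remaining graph battlefields are multiples of $\rho$. So among any $q$ of them, some nonempty subset has weight divisible by $s_1=\rho q$, and this weight is below $C_0$. We repeatedly give such a subset a bin, which $1$-fillers complete to weight $C_0$. The fewer than $q$ graph battlefields left at the end share one bin.
\item In each part, the dummies and the unused fillers are packed by kind. Their weights divide $C_0$, so all but three of these bins per part have weight exactly $C_0$.
\end{enumerate}
The first three steps complete at most $J$ bins, each with fillers of weight at most $C_0$, so there are enough fillers. All but seven bins have weight at least $C_0$. Their total excess over $C_0$ is at least $\rho\mu(t+N/g)=\rho\mu t+108qJ$. Hence
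\[
C_0(\beta_1+\beta_2)\le W-\rho\mu t-108qJ+7C_0 .
\]
By \eqref{eq:ratio}, $1/\beta_1+1/\beta_2\ge4/(\beta_1+\beta_2)\ge(d+1)/n$.
\end{proof}

\begin{lemma}\label{lem:no}
Suppose every cover has size at least $t+N/g$. Then for any pure strategies $x^1,x^2$, one strategy of player~2 holds both to at most $C$.
\end{lemma}
\begin{proof}
We may assume that both strategies use $n$ troops. Let $A_1=\{i:x^1_i\ge x^2_i\}$, let $A_2$ be its complement, and let $\omega=\sum_i\min\{x_i^1,x_i^2\}$. The differences $|x^1_i-x^2_i|$ sum to $n-\omega$ on each part. So in the packing of Lemma~\ref{lem:pack}, they sum to at least $(n-\omega)/\beta_j$ on some bin $T_j\subseteq A_j$. Player~2 matches the smaller bid on $T_1\cup T_2$ and the larger bid elsewhere. Then $x^j$ wins only inside $T_j$. Since $n\ge d+1$, the cost is at most
\[
2n-\omega-(n-\omega)\frac{d+1}n\le2n-d-1=m.\qedhere
\]
\end{proof}

After the weights and $C$ are multiplied by $s_1+s_2$, Lemmas~\ref{lem:yes} and~\ref{lem:no} prove Theorem~\ref{thm:hard} for $c=2$ in the continuous game.

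\subsection{Generalization to Larger Supports}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Start from the hard instances above, with support size $c_0=1$ in the discrete game and $c_0=2$ in the continuous game. Add $c-c_0$ new battlefields of weight $2c(C+1)^2$, and give player~2 another $(c-c_0)n$ troops.

In the Yes case, add one pure strategy for each new battlefield, which puts all $n$ troops there. Play each of them with probability $1/(2c(C+1))$, and play the old strategy with the remaining probability. If player~2 bids less than $n$ on a new battlefield, the expected payoff is at least $C+1$. Otherwise he has at most $m$ troops for the old battlefields, and the expected payoff is at least $C+1/2$.

In the No case, take any $c$ pure strategies. Choose $c-c_0$ of them that include a highest bidder on each new battlefield. Player~2 matches all their bids with at most $(c-c_0)n$ troops. Then these strategies win nothing, and no strategy wins a new battlefield. With $m$ more troops he holds the other $c_0$ strategies to at most $C$.

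Doubling the weights and $C$ completes the proof.
\end{proof}

\end{document}
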